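\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\reach}{\rightsquigarrow}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\first}{\operatorname{first}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\tto}{\operatorname{to}}
\newcommand{\from}{\operatorname{from}}

\title{A Short Proof of Optimal Planar Reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holm, Rotenberg and Thorup [FOCS'15] proved that a planar digraph can be preprocessed in linear time and space so that reachability queries take constant time. We give a short proof of their theorem, with the same bounds in the same model. We partition the graph into dipaths, eliminate them like the vertices of a graph of bounded treewidth, and compress the result to one word per vertex with a single $r$-division.
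\end{abstract}

\section{Introduction}

A reachability oracle for a digraph is a data structure that, given vertices $u$ and $v$, reports whether some dipath leads from $u$ to $v$. Sparsity alone does not make this easy: on some digraphs with $n$ vertices and $O(n)$ arcs, constant query time requires $n^{1+\Omega(1)}$ space~\cite{Pat11}. For planar digraphs, Thorup~\cite{Tho04} achieved constant query time with $O(n\log n)$ space and preprocessing time. Holm, Rotenberg and Thorup then removed the logarithm.

\begin{theorem}[\cite{HRT15}]\label{thm:main}
Given a planar digraph with $n$ vertices, one can build in $O(n)$ time a practical RAM data structure of $O(n)$ words of $O(\log n)$ bits that answers every reachability query in $O(1)$ time.
\end{theorem}

Their proof decomposes a single-source graph into $s$-$t$-graphs separated by cycles of two or four dipaths. For each kind of cycle it analyses how optimal paths cross, in order to reduce queries to level ancestor problems. A further case analysis extends the result beyond a single source.

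In this paper we prove Theorem~\ref{thm:main}, including the construction time, without any of these steps. We never distinguish left from right or argue about crossing paths, and a query has only one case. Planarity enters through two standard decompositions of \emph{undirected} graphs. The price is a larger constant hidden in the bounds.

\paragraph{Computational model}
As in~\cite{HRT15}, we use the practical RAM~\cite{Mil96}. Words have at least $\log_2 n$ bits, and the unit-cost operations are addition, subtraction, comparison, shifts, bitwise Boolean operations and array indexing. All algorithms are deterministic and all bounds are worst-case. Every number we handle has $O(\log n)$ bits. Such numbers can be multiplied and divided in constant time by the schoolbook methods, using digits of $\lfloor\frac14\log_2 n\rfloor$ bits and tables built in $o(n)$ time. Hence the algorithms that we cite also run in this model. We assume that $n$ exceeds a suitable constant, as otherwise we can store all answers.

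\paragraph{Other related work}
Optimal oracles for planar $s$-$t$-graphs predate Theorem~\ref{thm:main}; see~\cite{TT93}. Blake, Micek and Trotter~\cite{BMT22} gave reachability labels of $O(\log n)$ bits for planar digraphs in which one vertex reaches all others. They leave such labels for general planar digraphs open, and our oracle does not provide them, since its vertices share arrays. For digraphs of bounded treewidth, Chatterjee, Ibsen-Jensen and Pavlogiannis~\cite{CIP16} obtained an optimal oracle from a balanced tree decomposition and word packing. Their oracle and Thorup's are the closest to ours in design.

\paragraph{Techniques}
The proof has three steps.
\begin{enumerate}
\item We reduce to an acyclic planar digraph that is partitioned into dipaths, called \emph{chains}. The chains form a tree of height $O(\log n)$ in which every subtree is adjacent to only $O(1)$ other chains, its \emph{frame}. This follows by applying the tripod partition of Dujmovi\'c et al.~\cite{DJM20}, which builds on~\cite{PS21}, to Thorup's layers. See Section~\ref{sec:general}.
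\item On each frame chain, only the first vertex through which a given vertex can leave the subtree matters. One pass up the tree and one pass down therefore take linear time, and they reduce a query to finding these $O(1)$ \emph{exits} for a given vertex and subtree. See Sections~\ref{sec:own} and~\ref{sec:frame}.
\item Storing all exits would take $O(n\log n)$ space. We store only $O(\sqrt{\log n})$ per vertex and recover the others in two jumps. An $r$-division lets us name each stored exit with $O(\log\log n)$ bits. All the stored exits of a vertex then fit in one word, which is computed by one table lookup. See Section~\ref{sec:all}.
\end{enumerate}

Most of the ingredients are borrowed. Layers, frames, and first and last vertices on a dipath come from~\cite{Tho04}. The aim of computing a few best vertices on an ancestral frame, rather than storing them, comes from~\cite{HRT15}. The two passes adapt the usual preprocessing for bounded treewidth~\cite{CZ00,CIP16}, and the two jumps are a standard device for range queries~\cite{Yao82,AS87}. Kawarabayashi, Klein and Sommer~\cite{KKS11} used $r$-divisions to shrink Thorup's distance oracles, with a slower query, and short local names are common in succinct graph representations~\cite{BF10}. Our contribution is the way these fit together, and in particular Lemma~\ref{lem:few}, which shows that an $r$-division of the input also divides the graph formed by the exits.

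\section{Preliminaries}\label{sec:prelim}

Input digraphs have no loops or parallel arcs. We write $u\reach v$ if there is a dipath, possibly of length zero, from $u$ to $v$. In a rooted tree the root has depth $0$, every node is its own ancestor and descendant, and a path is \emph{vertical} if it joins a node to one of its ancestors. For a partition $\mathcal P$ of the vertices of a graph $H$, the quotient $H/\mathcal P$ has the parts as vertices, and two parts are adjacent if an edge joins them. A \emph{tree decomposition} assigns a \emph{bag} of vertices to each node of a tree, so that the ends of every edge share a bag and the nodes containing any given vertex form a nonempty subtree. Treewidth at most $k$ means that bags of size at most $k+1$ suffice.

We use the classical linear-time algorithms for strong components, topological sorting, radix sorting, and embedding and triangulating a planar graph. We also use constant-time nearest common ancestor queries after linear preprocessing~\cite{HT84}. Beyond these we need three results on undirected graphs.

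\begin{theorem}[Tripod partitions~\cite{DJM20,BMO22}]\label{thm:tripod}
Given a planar graph $H$ with a rooted spanning tree $T$, one can compute in linear time a partition $\mathcal P$ of $V(H)$ such that each part consists of at most three disjoint vertical paths of $T$, and $H/\mathcal P$ has treewidth at most $3$.
\end{theorem}

\begin{theorem}[Balanced tree decompositions~\cite{Bod96,BH98}]\label{thm:balance}
Fix $k$. Given a graph with $n$ vertices and treewidth at most $k$, one can compute in $O(n)$ time a rooted tree decomposition of height $O(\log n)$ whose bags have size at most $3k+3$.
\end{theorem}

\begin{theorem}[$r$-divisions~\cite{Fre87,Goo95,KMS13}]\label{thm:division}
Given a planar graph with $n$ vertices and an integer $r$ exceeding an absolute constant, one can compute in $O(n)$ time a family of \emph{regions}, each a set of at most $r$ vertices, with the following properties. Every vertex lies in a region, and the ends of every edge lie in a common region. If $\partial R$ denotes the set of vertices of $R$ that also lie in another region, then $\sum_R|\partial R|=O(n/\sqrt r)$.
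\end{theorem}

The algorithms in~\cite{BMO22,KMS13} are stated for triangulations. The versions above follow by first adding edges.

\section{Acyclic planar digraphs with a chain tree}\label{sec:chains}

In this section $G$ is an acyclic planar digraph whose vertices are numbered $1,\dots,n$ in topological order. Thus two vertices $a,b$ on a common dipath satisfy $a\reach b$ if and only if $a\le b$. We assume that $G$ comes with the following structure, which Section~\ref{sec:general} supplies.

\begin{definition}\label{def:tree}
A \emph{chain tree} for $G$ consists of a partition of the vertices into dipaths, called \emph{chains}, a rooted tree whose nodes are the chains, and for each chain $Q$ a set $\Fr(Q)$ of proper ancestors of $Q$, called its \emph{frame}, such that:
\begin{itemize}
\item[(F1)] If an arc joins two distinct chains, then one of them is in the frame of the other.
\item[(F2)] If $F\in\Fr(Q)$, then $F\in\Fr(Q')$ for every ancestor $Q'$ of $Q$ that is a proper descendant of $F$.
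\end{itemize}
The chain tree is \emph{good} if its height is $O(\log n)$ and every frame has at most $c=72$ chains. We write $Q(v)$ for the chain containing $v$. The \emph{level} $\ell(v)$ is the depth of $Q(v)$.
\end{definition}

Fix a good chain tree. By (F2), of any two distinct chains in $\{Q\}\cup\Fr(Q)$, one is in the frame of the other.

\begin{definition}\label{def:exit}
A vertex $w$ is an \emph{$i$-exit} of $u$ if $\ell(w)<i$ and there is a dipath from $u$ to $w$ on which all vertices except $w$ have level at least $i$. It is an \emph{$i$-entry} of $u$ if the same holds with all arcs reversed. For a vertex set $S$, let $\first(S)$ keep the smallest vertex of $S$ on each level, and let $\last(S)$ keep the largest. Define
\[
X_i(u)=\first(\{i\text{-exits of }u\}),\qquad Y_i(u)=\last(\{i\text{-entries of }u\}).
\]
We abbreviate $X(u)=X_{\ell(u)}(u)$ and $Y(u)=Y_{\ell(u)}(u)$.
\end{definition}

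Note that $X_i(u)=Y_i(u)=\{u\}$ when $i>\ell(u)$. Reversing all arcs and the numbering preserves the chain tree and exchanges exits with entries. So each statement about $X$ has a twin about $Y$, which we use without separate proof.

\begin{lemma}\label{lem:confine}
Let $i\le\ell(u)$, and let $A$ be the ancestor of $Q(u)$ at depth $i$. A dipath from $u$ whose vertices all have level at least $i$ stays within the subtree of $A$. Every $i$-exit of $u$ lies on a chain of $\Fr(A)$.
\end{lemma}
\begin{proof}
Suppose an arc joins a chain $Q$ in the subtree of $A$ to a chain $F$ outside it. As $F$ is not a descendant of $Q$, (F1) gives $F\in\Fr(Q)$. Hence $F$ is a proper ancestor of $A$. It has depth less than $i$, and $F\in\Fr(A)$ by (F2).
\end{proof}

The chains of a frame have distinct depths. Therefore $X_i(u)$ consists of the first $i$-exit of $u$ on each chain that has one, and $|X_i(u)|\le c$. To prove $\first(S)=X_i(u)$, it is enough to check that $S$ consists of $i$-exits of $u$, and that for each $i$-exit $w$ of $u$, the set $S$ contains a vertex of $Q(w)$ that is at most $w$.

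\begin{lemma}\label{lem:compose}
If $i\le j$, then $X_i(u)=\first\bigl(\bigcup_{z\in X_j(u)}X_i(z)\bigr)$.
\end{lemma}
\begin{proof}
By concatenating dipaths, an $i$-exit of a $j$-exit of $u$ is an $i$-exit of $u$. Conversely, let a dipath $\pi$ witness that $w$ is an $i$-exit of $u$, and let $z'$ be its first vertex of level less than $j$. Some $z\in X_j(u)$ lies on $Q(z')$ and has $z\le z'$. If $z'=w$, then $X_i(z)=\{z\}$. Otherwise $\ell(z')\ge i$, and following the chain from $z$ to $z'$ and then $\pi$ shows that $w$ is an $i$-exit of $z$. Either way, $X_i(z)$ contains a vertex of $Q(w)$ that is at most $w$.
\end{proof}

The oracle rests on the next two lemmas, which are proved in Sections~\ref{sec:frame} and~\ref{sec:all}. Both use the sets $X(u)$ and $Y(u)$, which are computed in Section~\ref{sec:own}.

\begin{lemma}\label{lem:frame}
With $O(n)$ preprocessing time and space, we can decide $a\reach b$ in constant time whenever $Q(a)$ and $Q(b)$ are equal or one is in the frame of the other.
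\end{lemma}

\begin{lemma}\label{lem:exits}
With $O(n)$ preprocessing time and space, we can list $X_i(u)$ and $Y_i(u)$ in constant time for any $u$ and any $i\ge1$.
\end{lemma}

\begin{theorem}\label{thm:oracle}
Given an acyclic planar digraph with a good chain tree, one can build in $O(n)$ time a reachability oracle with $O(n)$ space and constant query time.
\end{theorem}
\begin{proof}
Given $u$ and $v$, find the nearest common ancestor $Q$ of $Q(u)$ and $Q(v)$, and let $i$ be its depth plus one. We claim that
\[
u\reach v\quad\iff\quad a\reach b\ \text{ for some }a\in X_i(u)\text{ and }b\in Y_i(v).
\]
The right side implies the left, since $u\reach a$ and $b\reach v$. For the converse, take a dipath from $u$ to $v$. It has a vertex of level less than $i$, for otherwise Lemma~\ref{lem:confine} would put $Q(u)$ and $Q(v)$ in the subtree of one child of $Q$. The first such vertex $a'$ is an $i$-exit of $u$, and the last such vertex $b'$ is an $i$-entry of $v$. Choose $a\in X_i(u)$ on $Q(a')$ and $b\in Y_i(v)$ on $Q(b')$. Then $a\reach a'\reach b'\reach b$, which proves the claim.

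If $Q(u)=Q$, then $X_i(u)=\{u\}$. Otherwise $X_i(u)$ lies on the frame of a child of $Q$, and by (F2) this frame is contained in $\{Q\}\cup\Fr(Q)$. The same holds for $Y_i(v)$. So Lemma~\ref{lem:exits} lists the at most $c^2$ pairs $(a,b)$, and Lemma~\ref{lem:frame} tests each of them.
\end{proof}

\subsection{Exits from a vertex's own level}\label{sec:own}

We eliminate the chains from the bottom up, replacing dipaths through them by shortcuts.

\begin{lemma}\label{lem:own}
The sets $X(u)$ and $Y(u)$, for all $u$, can be computed in $O(n)$ time.
\end{lemma}
\begin{proof}
Store each arc that joins two distinct chains at its end of larger level. Process the chains by decreasing depth, doing the following for each chain $Q$.
\begin{enumerate}
\item For $u\in Q$, let $S_u$ be the set of heads of the arcs $(q,w)$ stored at vertices $q\ge u$ of $Q$. Set $X(u):=\first(S_u)$. All these sets are found in one backward scan of $Q$.
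\item Compute the sets $Y(u)$ symmetrically in a forward scan.
\item For all $u\in Q$, $a\in Y(u)$ and $b\in X(u)$ with $\ell(a)\ne\ell(b)$, create a \emph{shortcut} $(a,b)$ and store it at its end of larger level.
\end{enumerate}

Let $Q$ have depth $d$, and assume inductively that the sets computed on levels larger than $d$ are correct. An arc $(q,w)$ stored at $q\in Q$ has $\ell(w)<d$. It is either an arc of $G$ or a shortcut created by a vertex $z$ with $\ell(z)>d$. In the latter case there is a dipath from $q$ through $z$ to $w$ whose inner vertices have level at least $\ell(z)$. Hence every vertex of $S_u$ is a $d$-exit of $u$.

Conversely, let a dipath $\pi$ witness that $w$ is a $d$-exit of $u\in Q$. Let $q$ be the last vertex of level $d$ on $\pi$. Then $q\in Q$ by Lemma~\ref{lem:confine}, and $q\ge u$. If $w$ directly follows $q$ on $\pi$, then $w\in S_u$. Otherwise, let $z$ have minimum level among the vertices strictly between $q$ and $w$ on $\pi$. Then $\ell(z)>d$, and $q$ is an $\ell(z)$-entry and $w$ an $\ell(z)$-exit of $z$. So $Y(z)$ contains some $a\ge q$ on $Q$, and $X(z)$ contains some $b\le w$ on $Q(w)$. The shortcut $(a,b)$ was stored at $a$, and thus $b\in S_u$. This proves that step~1 is correct, and step~2 is symmetric.

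There are $O(n)$ arcs and at most $c^2n$ shortcuts. A scan maintains a set of at most $c$ vertices, so it spends constant time on each vertex, arc and shortcut.
\end{proof}

\subsection{Reachability within a frame}\label{sec:frame}

A dipath between two vertices of a frame may run anywhere in $G$. A pass from the top down accounts for this.

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
For a vertex $u$ and a chain $F$, let $\tto(u,F)$ be the first vertex of $F$ that $u$ reaches in $G$, or $n+1$ if there is none. Let $\from(u,F)$ be the last vertex of $F$ that reaches $u$, or $0$ if there is none. Then
\[
a\reach b\quad\iff\quad\tto(a,Q(b))\le b\quad\iff\quad a\le\from(b,Q(a)).
\]
On a single chain the test is $a\le b$. So it suffices to store $\tto(u,F)$ and $\from(u,F)$ for all $u$ and all $F\in\Fr(Q(u))$. We compute both for one chain $Q(u)$ at a time, by increasing depth. We describe $\tto$; the computation of $\from$ is symmetric.

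Every dipath from $u$ to $F$ contains an $\ell(u)$-exit of $u$, and this exit is reachable from a vertex of $X(u)$. Therefore
\[
\tto(u,F)=\min_{w\in X(u)}\tto(w,F),
\]
where an empty minimum is $n+1$. Call each term on the right a \emph{request}. Both $F$ and $F'=Q(w)$ belong to $\Fr(Q(u))$, so there are three kinds of request.
\begin{itemize}
\item If $F'=F$, the answer is $w$.
\item If $F\in\Fr(F')$, the answer was stored with $w$ when $F'$ was processed.
\item If $F'\in\Fr(F)$, the answer is the first $z\in F$ with $w\le\from(z,F')$, or $n+1$ if there is none.
\end{itemize}
There are at most $c^2n$ requests, and by Lemma~\ref{lem:own} we can list them all before the pass begins. Radix sort those of the third kind by $(F,F',w)$. For fixed $F'\in\Fr(F)$, the values $\from(z,F')$ are nondecreasing along $F$. So, immediately after processing $F$, we answer all requests of the third kind for $F$ by at most $c$ merges. This takes time linear in $|F|$ plus the number of these requests. Since $F$ is a proper ancestor of $Q(u)$, the answers are ready before they are needed. The total time is $O(n)$.
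\end{proof}

\subsection{Exits from all levels}\label{sec:all}

By symmetry we consider only the sets $X_i(u)$. Fix an integer $h=\Theta(\log n)$ that is at least the height of the chain tree. We first give a slow method, which we can afford to use $O(n/h)$ times.

\begin{lemma}\label{lem:walk}
For any one vertex $w$, all the sets $X_1(w),\dots,X_{h+1}(w)$ can be computed in $O(h)$ time.
\end{lemma}
\begin{proof}
Start from $X_{h+1}(w)=\{w\}$. Every $z\in X_{i+1}(w)$ has level at most $i$, so $X_i(z)$ is $X(z)$ if $\ell(z)=i$ and $\{z\}$ otherwise. Lemma~\ref{lem:compose} thus gives $X_i(w)$ from $X_{i+1}(w)$ in constant time.
\end{proof}

Apply Theorem~\ref{thm:division} with $r=h^4$, and assign each vertex to one region that contains it. The vertices assigned to a region form a \emph{piece}. For a piece $P$, let
\[
N(P)=\bigcup_{u\in P}X(u)\setminus P .
\]

\begin{lemma}\label{lem:few}
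$\sum_P|N(P)|=O(n/h)$.
\end{lemma}
\begin{proof}
Let $P$ be the piece of region $R$, let $u\in P$ and $w\in X(u)\setminus P$, and put $i=\ell(u)$. Take a dipath witnessing that $w$ is an $i$-exit of $u$. It contains a vertex $b\in\partial R$. Otherwise, by induction along the dipath, each of its vertices would lie in $R$ and in no other region, and $w$ would belong to $P$.

Now $w$ is an $i$-exit of $b$, and every $i$-exit of $b$ is an $i$-exit of $u$. As $w$ is the first $i$-exit of $u$ on its chain, it follows that $w\in X_i(b)$. There are $|\partial R|$ choices of $b$ and at most $h$ choices of $i$, so $|N(P)|\le ch|\partial R|$. Finally, $\sum_R|\partial R|=O(n/h^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exits}]
\emph{Two jumps.} Let $s=\lceil\sqrt h\,\rceil$. Say that $i\ge1$ is \emph{direct} for $u$ if $s$ divides $i$ or $i>\ell(u)-s$. Given any $u$ and $i$, let $j$ be the least multiple of $s$ with $j\ge i$. Then $j$ is direct for $u$. Every $z\in X_j(u)$ has $\ell(z)<j<i+s$, so $i$ is direct for $z$. By Lemma~\ref{lem:compose}, it therefore suffices to list $X_i(u)$ in constant time when $i$ is direct for $u$. This is trivial for $i>\ell(u)$, which leaves at most $2s$ values of $i$ for each $u$.

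\medskip\noindent\emph{Short names.} For each piece $P$, let
\[
U(P)=P\ \cup\bigcup_{w\in N(P)}\ \bigcup_{i=1}^{h+1}X_i(w).
\]
By Lemmas~\ref{lem:walk} and~\ref{lem:few}, these sets have total size $O(n)$ and are found in $O(n)$ time. One radix sort turns all of them into sorted arrays without repetitions. Since $|N(P)|\le c|P|\le ch^4$, each array has length $O(h^5)$.

We claim that $X_i(u)\subseteq U(P)$ for all $u\in P\cup N(P)$ and $i\ge1$. This is clear if $u\in N(P)$ or $i>\ell(u)$. For $u\in P$ and $i\le\ell(u)$, Lemma~\ref{lem:compose} gives
\begin{equation}\label{eq:rec}
X_i(u)=\first\Bigl(\bigcup_{z\in X(u)}X_i(z)\Bigr).
\end{equation}
Each $z\in X(u)$ lies in $P\cup N(P)$ and has a smaller level than $u$, so the claim follows by induction on the level.

The \emph{$P$-name} of $z\in U(P)$ is the pair consisting of $\ell(z)$ and the position of $z$ in the array $U(P)$. It has $O(\log h)$ bits. Because the array is sorted, $\first$ can be evaluated on $P$-names alone.

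\medskip\noindent\emph{One word per vertex.} The \emph{$P$-record} of $u\in P\cup N(P)$ is a bit string with fields of fixed width. It holds the $P$-name of $u$, followed by the $P$-names of the vertices of $X_i(u)$ for each $i\le\ell(u)$ that is direct for $u$, in increasing order of $i$. Each set is padded to $c$ fields. A record has
\[
O(s\log h)=O\bigl(\sqrt{\log n}\,\log\log n\bigr)=o(\log n)
\]
bits, so it fits in a word. We keep the arrays $U(P)$, and with each vertex we keep its level, its piece $P$ and its $P$-record. This is $O(n)$ words. The position of $X_i(u)$ in the record depends only on $i$ and $\ell(u)$, and we tabulate these positions. So for direct $i$ we can list $X_i(u)$ by shifting, masking, and looking up at most $c$ names in $U(P)$.

\medskip\noindent\emph{Computing the records.} Let $u\in P$, and let $i\le\ell(u)$ be direct for $u$. Each $z\in X(u)$ has $\ell(z)<\ell(u)$, so $i$ is direct for $z$ too. Hence the $P$-record of $z$ determines the names in $X_i(z)$, including in the case $i>\ell(z)$, where the set is $\{z\}$. By~\eqref{eq:rec}, the $P$-record of $u$ is therefore a function of the $P$-name of $u$ and the at most $c$ $P$-records of the vertices in $X(u)$. This function is the same for all $u$ and $P$. Its argument has $o(\log n)$ bits, and it can be evaluated in $(\log n)^{O(1)}$ time. We tabulate it once, in $n^{o(1)}$ time and space.

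Now treat the pieces one at a time. For a piece $P$, write the $P$-names into a scratch array indexed by vertices, in $O(|U(P)|)$ time. Build the $P$-record of each $w\in N(P)$ with Lemma~\ref{lem:walk}, in $O(h)$ time. Then visit the vertices $u\in P$ in decreasing order. Every $z\in X(u)$ has $z>u$, so its $P$-record is available, and one table lookup gives the $P$-record of $u$. By Lemma~\ref{lem:few}, the total time over all pieces is $O(n)$.
\end{proof}

\section{General planar digraphs}\label{sec:general}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:oracle} and the next lemma. The layers in its proof are Thorup's~\cite{Tho04}; we include his argument for completeness.

\begin{lemma}\label{lem:reduce}
Given a planar digraph $G$ with $n$ vertices, one can compute in $O(n)$ time an acyclic planar digraph $G'$ with at most $2n+1$ vertices and a good chain tree for $G'$, such that each reachability query in $G$ reduces in constant time to at most one query in $G'$.
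\end{lemma}
\begin{proof}
\emph{Layers.} Contract each strong component to a vertex, and discard loops and repeated arcs. This preserves planarity and reachability. Then add a vertex $\rho$ with an arc to one vertex of each weak component. The resulting graph, which we still call $G$, is planar, acyclic and weakly connected.

Let $S_0=L_0=\{\rho\}$. For odd $i$, let $S_i$ be the set of vertices reachable from $S_{i-1}$. For even $i>0$, let $S_i$ be the set of vertices that reach $S_{i-1}$. The $i$th \emph{layer} is $L_i=S_i\setminus S_{i-1}$. No arc leaves $S_i$ for odd $i$, and no arc enters $S_i$ for even $i$. By weak connectivity, the sets $S_i$ grow strictly until they contain all vertices.

Consider an arc from $L_i$ to $L_j$. If $i<j$, it leaves $S_i$, so $i$ is even and then $j=i+1$. If $j<i$, it enters $S_j$, so $j$ is odd and then $i=j+1$. Thus every arc between distinct layers goes from an even layer to an adjacent odd layer, and a dipath changes layer at most once.

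For each nonempty layer $L_i$ with $i\ge1$, let $G_i$ be the subgraph induced by $L_i\cup L_{i+1}$. For $u\in L_j$ and $v\in L_k$ with $j,k\ge1$, we have $u\reach v$ if and only if $|j-k|\le1$ and $u$ reaches $v$ in $G_{\min\{j,k\}}$. Let $G'$ be the disjoint union of the graphs $G_i$ and one extra isolated vertex. It remains to construct a good chain tree for $G'$.

\medskip\noindent\emph{Chains.} We find $L_i$ by a search from $L_{i-1}$ through unvisited vertices, forward for odd $i$ and backward for even $i$. These searches take $O(n)$ time in total. They produce a spanning tree $T$ of the underlying undirected graph, rooted at $\rho$, in which each vertex of $L_i$ has its parent in $L_{i-1}\cup L_i$. A vertical path of $T$ inside one layer is a dipath in one of its two directions.

Let $H_i$ be the undirected graph obtained from $G[S_{i+1}]$ by contracting the connected set $S_{i-1}$ to a vertex $\rho_i$. It is planar, and $T$ induces a spanning tree of it rooted at $\rho_i$. We can build $H_i$ from the arcs incident with $L_i\cup L_{i+1}$, so all the $H_i$ are built in $O(n)$ time.

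Apply Theorem~\ref{thm:tripod} to $H_i$, and Theorem~\ref{thm:balance} to the quotient. This gives a tree decomposition of height $O(\log n)$ with at most $12$ parts per bag. Delete $\rho_i$, and cut each vertical path where it passes from $L_i$ to $L_{i+1}$. Each part falls into at most six dipaths of $G_i$, and these are our chains. Replace each part by its chains in every bag.

The extra vertex of $G'$ is a chain by itself. Make it the only member of a new root bag, and attach all the decompositions below it. The result is a tree decomposition of the quotient of $G'$ by its chains, with height $O(\log n)$ and at most $72$ chains per bag.

\medskip\noindent\emph{The tree and the frames.} Let $t(Q)$ be the node nearest the root whose bag contains the chain $Q$. Order chains with the same value of $t$ arbitrarily. Declare $F$ a proper ancestor of $Q$ if $t(F)$ is a proper ancestor of $t(Q)$, or if $t(F)=t(Q)$ and $F$ precedes $Q$. This defines a tree on the chains, of height $O(\log n)$, rooted at the extra chain. Let $\Fr(Q)$ consist of the proper ancestors of $Q$ in the bag of $t(Q)$, so $|\Fr(Q)|\le72$. One traversal computes the tree and the frames.

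Suppose $F$ is a proper ancestor of $Q$ and occurs in the bag of a descendant $y$ of $t(Q)$. Then $t(Q)$ lies on the path from $t(F)$ to $y$, so $F\in\Fr(Q)$. This observation gives both required properties. For (F1), two chains joined by an arc share the bag of some node $y$. Their highest nodes are both ancestors of $y$, so one chain is an ancestor of the other, and the observation applies. For (F2), apply the observation to $F$ and $Q'$ with $y=t(Q)$.
\end{proof}

\end{document}
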